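# On the non-vanishing of Greenberg's $L$-invariant for symmetric powers of ordinary elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime that splits in an imaginary quadratic field of class number one. We prove that infinitely many non-CM elliptic curves over $\mathbf Q$, with good ordinary reduction at $p$, have non-zero and distinct $L$-invariants for the symmetric square and the symmetric sixth power. If $p$ splits in $\mathbf Q(\sqrt{-7})$, the same holds for the powers $2,6,10,14,22$. For these curves the $L$-invariant is $\log_p q/\operatorname{ord}_p q$, where $q$ is an analogue of the Tate parameter attached to a CM point of a modular curve. We compute the leading term of $q$ by intersection theory.

## Introduction

Let $E$ be an elliptic curve over $\mathbf Q$, ordinary at $p$, and let $m$ be odd. The $p$-adic $L$-function of $\operatorname{Sym}^{2m}E$ should have a trivial zero, and Greenberg [G94] defined a number $\mathcal L_m(E)$ that should govern its derivative there. He conjectured that $\mathcal L_m(E)\ne0$, and he suggested that $\mathcal L_m(E)$ does not depend on $m$.

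Both statements hold in two cases, where $\mathcal L_m(E)=\log_pq/\operatorname{ord}_pq$ for a visible number $q$. For split multiplicative reduction, $q$ is the Tate parameter, which is transcendental by [BDGP96]. For curves with complex multiplication, $q$ is a $p$-unit of the CM field. This article concerns the remaining case, of good reduction and no complex multiplication.

Earlier formulas in that case come from deformation theory. Hida [Hi04] expressed $\mathcal L_1$ as a derivative of a Hecke eigenvalue. Harron [Ha10] did the same for $\mathcal L_3$ using $\mathrm{GSp}(4)$, leaving open both its non-vanishing and whether it equals $\mathcal L_1$. Harron and Jorza [HJ13] treated higher powers. The derivatives in these formulas are hard to evaluate at a given curve. To our knowledge, non-vanishing at a good ordinary prime had been established only for $m=1$ and finitely many non-CM $j$-invariants, by computer ([DHHJPR15], [DG21]).

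We prove non-vanishing for explicit infinite families of curves. For $m=1,3$ they exist whenever $p$ is odd and splits in one of the nine imaginary quadratic fields of class number one. These primes have density $511/512$.

Here is the most explicit instance. Let $p$ be an odd prime split in $\mathbf Q(\sqrt{-7})$. Consider the non-CM curves with good reduction at $p$ such that
$$j(E)=\frac{(h+256)^3}{h^2},\qquad h+\frac{4096}{h}+47=\frac{p^k}{b},$$
where $h\in\mathbf Q$, $k\geq1$, and $b$ is an integer prime to $p$. They have infinitely many $j$-invariants. For $m\in\{1,3,5,7,11\}$, theorem A gives
$$k\,\mathcal L_m(E)=-\log_pb+\bigl(P_m(\tfrac37)-1\bigr)\log_p5-\bigl(2P_m(\tfrac17)+P_m(\tfrac57)+3\bigr)\log_p3+O(p^k),$$
where $P_m$ is the Legendre polynomial. In particular,
$$k\bigl(\mathcal L_3(E)-\mathcal L_1(E)\bigr)=\frac{60}{343}\log_p\frac{3^9}{5^5}+O(p^k).$$
Theorem B says that, with finitely many exceptions in each family, the $L$-invariants are non-zero and pairwise distinct. So Greenberg's conjecture holds for these curves, while his suggestion fails. By a theorem of Dasgupta, it follows that the trivial zero of the symmetric square $p$-adic $L$-function is simple for infinitely many non-CM curves.

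We do not deform the Galois representation. We construct one cohomology class on a modular curve, with residues at two CM points, and specialize it at curves that meet those points only at $p$. The resulting class is dual to Greenberg's.

Several ingredients have precedents. For the symmetric square, a dual class was built from the modular parametrization by Flach [Fl92]; see also [PR97]. Our class is an étale counterpart of the higher Green's functions of Gross–Zagier [GZ86]. Their interpretation by cycles and extensions is due to Zhang [Zh97], Mellit [Me08], Sreekantan [Sr22] and Brown–Fonseca [BF25]. A $p$-adic version on Shimura curves is studied in [BH26]. Our calculation away from $p$ follows the pattern of the local height calculations of [GZ86] and [Br89].

The general conjecture remains open. Our families are thin, and the method reaches only the powers and primes just listed (remark 4.3). We also do not compute the higher coefficients of the power series in theorem A.

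## Notation and conventions

Throughout, $p$ is an odd prime and $m$ is an odd positive integer. We use the normalizations of [Ha10]. Thus $\chi_p$ is the cyclotomic character, $\log_pp=0$, $\operatorname{rec}(p)$ is an arithmetic Frobenius, and $\chi_p(\operatorname{rec}u)=u^{-1}$ for $u\in\mathbf Z_p^\times$.

The Kummer class of an invertible function $f$ is written $(f)$, and residues are normalized so that a uniformizer has residue $1$. The notation $O(p^k)$ means an element of $p^{k-a}\mathbf Z_p$, with $a$ independent of the elliptic curve.

Let $\mathcal M$ be the moduli stack of elliptic curves. Cohomology of a modular stack with $\mathbf Q_p$-coefficients may be computed by taking invariants on a finite Galois cover by a scheme.

## 1. Greenberg's $L$-invariant

### 1.1. Even symmetric powers

For an elliptic curve $E$ over a base on which $p$ is invertible, put
$$V_m(E)=(\operatorname{Sym}^{2m}V_pE)(-m).$$
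We identify $V_1(E)$ with the trace zero endomorphisms of $V_pE$. Such an endomorphism $\delta$ has an $m$th power $\delta^m\in V_m(E)$, taken in the symmetric algebra. Isogenies act on $V_m$, compatibly with conjugation on $V_1$. Scalars act trivially, so quadratic twists do not change $V_m$.

Suppose $\delta^2=D$ is a non-zero scalar. Decompose $V_m$ under the torus centralizing $\delta$, and let $\operatorname{pr}_\delta:V_m\to\mathbf Q_p$ be the coefficient of $\delta^m$. If $\delta'$ also has trace zero and square $D$, then
$$\operatorname{pr}_\delta(\delta'^m)=P_m\bigl(c(\delta,\delta')\bigr),\qquad c(\delta,\delta'):=\frac{\operatorname{tr}(\delta\delta')}{2D}.\tag{1.1}$$
To see this, scale $\delta$ and $\delta'$ to the quadratic forms $XY$ and $(aX+bY)(a'X+b'Y)$, with $ab'-a'b=1$. The middle coefficient of the $m$th power of the second form is $\sum_i\binom mi^2(ab')^i(a'b)^{m-i}=P_m(ab'+a'b)$.

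### 1.2. A dual description

Let $E/\mathbf Q$ be non-CM with good ordinary reduction at $p$, and let $V=V_m(E)$. The ordinary filtration $F^iV$ has graded pieces $\psi^i$ for $-m\le i\le m$. Here $\psi$ is $\chi_p$ times an unramified character of infinite order.

Greenberg's definition requires $H^1_f(\mathbf Q,V)=0$. This follows from [NT23, Theorem A]: the representation $\operatorname{Sym}^mV_pE$ is automorphic [NT21], it has enormous image, and $V$ is a summand of its adjoint.

There is then a class $\sigma\in H^1(\mathbf Q,V)$, unique up to scalars and unramified outside $p$, whose restriction at $p$ comes from $H^1(\mathbf Q_p,F^0V)$ and has non-zero image $\bar\sigma$ in
$$H^1(\mathbf Q_p,F^0V/F^1V)=\operatorname{Hom}(G_{\mathbf Q_p},\mathbf Q_p).$$
By definition, $\bar\sigma$ is proportional to $\log_p\chi_p+\mathcal L_m(E)\operatorname{ord}_p$, where $\operatorname{ord}_p$ is the unramified homomorphism sending Frobenius to $1$. See [Ha10, §§1.1–1.2].

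**Lemma 1.1.** *Let $\kappa\in H^1(\mathbf Q,V(1))$ be locally trivial at every prime $\ell\neq p$. Suppose that its restriction at $p$ comes from a class in $H^1(\mathbf Q_p,(F^0V)(1))$ with image $q\in H^1(\mathbf Q_p,\mathbf Q_p(1))$. If $\operatorname{ord}_pq\ne0$, then*
$$\mathcal L_m(E)=\frac{\log_pq}{\operatorname{ord}_pq}.$$

*Proof.* Use the self-duality of $V$ to form $\sigma\cup\kappa$. Its local invariants sum to zero and vanish away from $p$, so the invariant at $p$ vanishes too. The pairing on $F^0V$ factors through a perfect pairing on $F^0V/F^1V$. Hence $\bar\sigma(\operatorname{rec}q)=0$, which says that $-\log_pq+\mathcal L_m(E)\operatorname{ord}_pq=0$. ∎

## 2. Input from modular curves

### 2.1. Two modular curves and their CM points

Let $A/\mathbf Q$ have complex multiplication by the order of discriminant $D$ in a field $K$ of class number one. Put $j_0=j(A)$ and $\delta=\sqrt D\in\operatorname{End}(A_K)$. In each of the two cases below we define a finite étale cover $\varphi:\mathcal Y\to\mathcal M$ over $\mathbf Z[1/2]$, an involution $w$, and a $w$-invariant function $\tau$.

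**Case I: $m\in\{1,3\}$.** Choose a row of the following table, in which $j_0=1728-dM$.

| $D$ | $j_0$ | $d$ | $M$ |
|---|---|---|---|
| $-7$ | $-15^3$ | $1$ | $7\cdot27^2$ |
| $-8$ | $20^3$ | $-1$ | $2\cdot56^2$ |
| $-11$ | $-32^3$ | $1$ | $11\cdot56^2$ |
| $-12$ | $2\cdot30^3$ | $-1$ | $3\cdot132^2$ |
| $-16$ | $66^3$ | $-2$ | $378^2$ |
| $-19$ | $-96^3$ | $1$ | $19\cdot216^2$ |
| $-43$ | $-960^3$ | $1$ | $43\cdot4536^2$ |
| $-67$ | $-5280^3$ | $1$ | $67\cdot46872^2$ |
| $-163$ | $-640320^3$ | $1$ | $163\cdot40133016^2$ |

Let $\mathcal Y$ classify pairs $(E,r)$, where $r$ is a section of $\omega_E^{\otimes6}$ with $r^2=d\Delta$. Let $w$ change the sign of $r$. Over $\mathbf Q$, the coarse curve has coordinate $y=c_6/r$, and $j=1728+dy^2$. Put
$$\tau=j-j_0=d(y^2+M).$$

**Case II: $m\in\{1,3,5,7,11\}$ and $D=-7$.** Let $\mathcal Y=\mathcal Y_0(2)$, and let $w$ be the Fricke involution. For the curve $Y^2=X^3+a_2X^2+a_4X$ with marked point $(0,0)$, put $h=256a_4/(a_2^2-4a_4)$. This is a coordinate on the coarse curve. We have $j=(h+256)^3/h^2$ and $h\circ w=4096/h$. Put
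$$\tau=h+\frac{4096}h+47.$$
The three points above $j_0=-15^3$ are $h=-4096$ and the two zeros $(-47\pm45\sqrt{-7})/2$ of $\tau$. These zeros correspond to the kernels of $(1\pm\delta)/2$ on $A$.

In both cases, $\tau$ is integral over $\mathbf Z[j]$. It has two simple zeros $z,z'\in\mathcal Y(K)$, both with underlying curve $A$. They are exchanged by $w$, and also by complex conjugation. In case II, let $z$ be the point given by the kernel of $(1+\delta)/2$.

### 2.2. Admissible curves

From now on, $p$ splits in $K$. Fix an embedding $K\subset\mathbf Q_p$, corresponding to a prime $\mathfrak p=(\pi)$.

No odd prime factor of $j_0(j_0-1728)$ splits in $K$, as one checks from the table. We may therefore twist $A$ to have good reduction at $p$. The reduction is ordinary and has automorphism group $\{\pm1\}$. The points $z,z'$ are distinct modulo $\mathfrak p$, and $\tau$ is a coordinate on the formal neighbourhood of each.

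**Definition 2.1.** An elliptic curve $E/\mathbf Q$ is *admissible* if it is non-CM, has good reduction at $p$, and underlies a point $x\in\mathcal Y(\mathbf Q)$ with
$$\tau(x)=p^k/b,\qquad k\ge1,\quad b\in\mathbf Z,\quad p\nmid b.$$

Such a curve has $j(E)\equiv j_0\pmod p$, so it is ordinary.

**Lemma 2.2.** *Admissible curves have infinitely many $j$-invariants.*

*Proof.* Any order of $K$ with conductor prime to $p$ contains $\pi^k$ for all $k$ divisible by a fixed integer.

In case I, write $\pi^k=a-c\sqrt{-M}$ with $a\in\mathbf Z$ and $c\in2\mathbf Z$. Then $y=a/c$ gives $\tau=dp^k/c^2$. In case II, write $\pi^k=a-c\,h(z)$ with $a,c\in\mathbf Z$. Then $h=a/c$ gives $\tau=p^k/(ac)$. If $p$ divided one of $a,c$, then taking norms shows that it would divide both, and hence $\pi^k$. So $\tau$ has the required form.

Different $k$ give different values of $\tau$. Only finitely many rational $j$-invariants are CM. For the other values, the coarse point lifts to $\mathcal Y(\mathbf Q)$. A quadratic twist has good reduction at $p$, because $j(j-1728)$ is a $p$-adic unit. ∎

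### 2.3. Constructing the cohomology class

Let $\mathcal V$ be $V_m$ of the universal elliptic curve, and let $U=\mathcal Y_{\mathbf Q}\setminus\{z,z'\}$. The involution $w$ acts on $\mathcal V$; in case II it does so through the universal $2$-isogeny. The fibres $\mathcal V_z$ and $\mathcal V_{z'}$ both equal $V_m(A)$.

**Proposition 2.3.** *There is a class $\kappa\in H^1(U,\mathcal V(1))$ with residue $\delta^m$ at $z$ and residue $-\delta^m$ at $z'$.*

*Proof.* The sheaf $\mathcal V$ has no geometric invariants, so $H^1(U,\mathcal V(1))=H^1(U_{\overline{\mathbf Q}},\mathcal V(1))^{G_{\mathbf Q}}$. The coarse curve of $\mathcal Y$ is affine, so the Gysin sequence reads
$$0\to H^1(\mathcal Y_{\overline{\mathbf Q}},\mathcal V(1))\to H^1(U_{\overline{\mathbf Q}},\mathcal V(1))\to\mathcal V_z\oplus\mathcal V_{z'}\to0.$$

Put $Z=(\delta^m,-\delta^m)$. A Galois element that is non-trivial on $K$ exchanges $z$ and $z'$ and negates $\delta$. As $m$ is odd, $Z$ is Galois invariant. Also $wZ=-Z$; in case II this holds because the isogeny at $z$ commutes with $\delta$. Let $H^-$ be the $(-1)$-eigenspace of $w$ on the first term of the sequence.

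In case I, the Eichler–Shimura isomorphism describes $H^-$ by forms of weight $2m+2$ with the quadratic character of $\mathrm{SL}_2(\mathbf Z)$. These make up $\eta^{12}M_{2m-4}(\mathrm{SL}_2(\mathbf Z))$, which is zero for $m=1,3$. So $Z$ has a unique lift with $w=-1$, and this lift is Galois invariant.

In case II, we claim that the trace
$$\varphi_*:H^-\to H^1(\mathcal M_{\overline{\mathbf Q}},\mathcal V(1))$$
is an isomorphism. We have $\varphi_*(1-w)\varphi^*=3-2^{-m}T_2$. The eigenvalues of $2^{-m}T_2$ are $2^{-m}+2^{m+1}>3$ and, by Deligne's bound, numbers of absolute value at most $2\sqrt2<3$. So $\varphi_*$ is surjective.

The ring of modular forms for $\Gamma_0(2)$ is a polynomial ring on generators of weights $2$ and $4$, both of which may be taken with $w=-1$. In weight $2m+2$, the $(-1)$-eigenspace therefore has dimension $\lfloor(m+3)/4\rfloor$. The space of level one has dimension $\lfloor(m+1)/6\rfloor+1$. These numbers agree for $m\in\{1,3,5,7,11\}$, and in each space the cusp forms have codimension one. The claim follows from Eichler–Shimura.

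The trace of a lift of $Z$ has residue $\delta^m-\delta^m=0$ at $A$, so it lies in $H^1(\mathcal M_{\overline{\mathbf Q}},\mathcal V(1))$. By the claim, $Z$ has a unique lift with $w=-1$ and trace zero. This lift is Galois invariant. ∎

For a point $x$ of $U$, let $\kappa(x)$ be the pullback of $\kappa$. The automorphism $-1$ acts trivially on the extension defined by $\kappa$, so $\kappa(x)$ is unchanged by quadratic twists.

Over $K[[\tau]]$, the sheaf $\mathcal V$ is pulled back from its fibre at $z$. Over $K((\tau))$ we can therefore write
$$\kappa=\kappa_z+\delta^m\otimes(\tau),\qquad\kappa_z\in H^1(K,\mathcal V_z(1)).\tag{2.1}$$
Define
$$C_m=\operatorname{pr}_\delta(\kappa_z)\in H^1(K,\mathbf Q_p(1)).$$
Since $\mathcal O_K^\times$ is finite, $C_m$ is determined by its valuations $\operatorname{ord}_vC_m\in\mathbf Q_p$ at the primes $v$ of $K$.

## 3. Local properties of the cohomology class

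### 3.1. Primes different from $p$

Let $v$ be a prime of $K$ above $\ell\ne p$. Let $L$ be a sufficiently large finite extension of the completion of $K_v^{\rm nr}$, with ring of integers $O$ and uniformizer $\varpi$. Extend $\operatorname{ord}_v$ to $L$.

Choose $N\in\{3,4\}$ prime to $\ell$. Let $\mathcal N$ be the normalization of $Y(N)_O$ in $(\mathcal Y\times_{\mathcal M}Y(N))_L$. The sheaf $\mathcal V$ is lisse on $\mathcal N$, and $\tau$ is a regular function on $\mathcal N$. For odd $\ell$, the scheme $\mathcal N$ is étale over $\mathcal M_O$, and so is smooth.

The zeros $u$ of $\tau$ on the generic fibre extend to sections of $\mathcal N$. The residue of $\kappa$ at $u$ is $\delta_u^m$, where $\delta_u$ is $\delta$ or $-\delta$ according as $u$ lies over $z$ or $z'$. Fix a zero above $z$ and call it $z$ again. If $u$ has the same reduction as $z$, then $\delta$ and $\delta_u$ are endomorphisms of the same reduced curve. In that case put $c_u=c(\delta,\delta_u)\in\mathbf Q$.

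**Proposition 3.1.**

*(a) If $x$ is the point attached to an admissible curve, then $\kappa(x)$ is locally trivial at $\ell$.*

*(b) The number $\operatorname{ord}_vC_m$ is rational.*

*(c) Suppose that $\mathcal N$ is smooth at the reduction of $z$, with completed local ring $O[[s]]$. Then*
$$\operatorname{ord}_vC_m=\sum_{u\ne z}\bigl(P_m(c_u)-1\bigr)\operatorname{ord}_v\bigl(s(u)-s(z)\bigr),\tag{3.1}$$
*where $u$ runs over the zeros of $\tau$ with the same reduction as $z$. For all but finitely many $v$, the sum is empty.*

*Proof.* Let $\mathcal X\to\mathcal N$ be a resolution of singularities on which the sections $u$ are disjoint. Along each prime divisor $\Gamma$ of $\mathcal X$, the class $\kappa$ has a residue $\rho_\Gamma$, which is a section of $\mathcal V$ over the generic point of $\Gamma$.

If $\Gamma$ is vertical and not exceptional, then $j$ is non-constant on $\Gamma$. The $p$-adic monodromy on $\Gamma$ is then open in $\mathrm{SL}_2(\mathbf Z_p)$ by [Ig59], so $\rho_\Gamma=0$.

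Let $e$ be a closed point of the special fibre of $\mathcal N$, and let $\mathcal X_e$ be the preimage in $\mathcal X$ of the henselization at $e$. On $\mathcal X_e$, the sheaf $\mathcal V$ is constant. After clearing denominators, Kummer theory shows that each coordinate of $\sum\rho_\Gamma\Gamma$ is a principal divisor modulo every power of $p$. Hence
$$\sum_\Gamma(\Gamma\cdot\Gamma')\,\rho_\Gamma=0$$
for every exceptional curve $\Gamma'$ above $e$. The intersection matrix of these curves is negative definite [Liu02, §9.1]. So their residues are $\mathbf Q$-linear combinations of the $\delta_u^m$ with $u$ passing through $e$.

(a) Let $V=\mathcal V_x$. If $j(x)$ is not integral at $\ell$, then the curve becomes a Tate curve over a finite extension of $\mathbf Q_\ell$. Over that extension neither $V$ nor $V(1)$ has invariants. Local duality and the Euler characteristic formula give $H^1(\mathbf Q_\ell,V(1))=0$.

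If $j(x)$ is integral, then $\tau(x)=p^k/b$ is integral at $\ell$, and so is a unit. Lift $x$ to a section of $\mathcal N$, with reduction $e$. No section $u$ passes through $e$, so all residues on $\mathcal X_e$ vanish. By purity, $\kappa$ extends to $\mathcal X_e$. Thus $\kappa(x)$ vanishes over $L$, and is therefore unramified. Since $V(1)$ is pure of weight $-2$ at $\ell$, its unramified cohomology is zero.

(b) The section $z$ of $\mathcal X$ meets a single vertical component $\Gamma$, at a smooth point. Let $s$ be a local equation of the section. On the henselization at that point, $\tau$ is a unit times $s\varpi^a$ for some integer $a$, and purity gives
$$\kappa=\delta^m\otimes(s)+\rho_\Gamma\otimes(\varpi).$$
So $C_m$ restricts over $L$ to $(\operatorname{pr}_\delta\rho_\Gamma-a)\cdot(\varpi)$. The coefficient is rational by (1.1).

(c) The function $\tau$ is non-constant on the special fibre. By Weierstrass preparation it is a unit times $\prod_u(s-s(u))$, where $u=z$ is included. The vertical residue is zero, so $\kappa=\sum_u\delta_u^m\otimes(s-s(u))$. Units of $O[[s]]$ have trivial Kummer classes. Therefore
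$$\kappa-\delta^m\otimes(\tau)=\sum_{u\neq z}(\delta_u^m-\delta^m)\otimes(s-s(u)).$$
Evaluate at $z$ and apply (1.1) to obtain (3.1). The sum is empty if $\ell$ is odd and does not divide $j_0(j_0-1728)$. ∎

### 3.2. The leading term at $p$

We use the following consequence of Faltings's comparison theorem [Fa89, §V]. Take a smooth proper scheme over the integers of a finite unramified extension of $\mathbf Q_p$, and remove a relative normal crossings divisor. Then the $p$-adic étale cohomology of the geometric generic fibre of the complement is crystalline.

**Proposition 3.2.** *The class $\kappa_z$ is crystalline at both primes above $p$.*

*Proof.* We realize $\kappa_z$ in the cohomology of a variety to which this theorem applies. We may work over a finite unramified extension $F$ of $\mathbf Q_p$, with ring of integers $O$, and enlarge it as needed.

Let $B\cong\mathbf P^1_O$ be a component of $X(4)_O$. Its non-cuspidal part covers $\mathcal Y$; in case I this is because $\Delta$ is a square at full level $2$. The cusps and the points above $z,z'$ are disjoint sections of $B$. Choose two more sections, disjoint from these and from each other. Let $t$ be the coordinate on $B$ with values $1$ and $\infty$ at these two sections and value $0$ at a chosen point above $z$. Let $B^\circ$ be the complement of all the sections mentioned.

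Let $0\to\mathbf Q_p(1)\to\mathcal K\to\mathbf Q_p\to0$ be the Kummer extension on $B^\circ$ with class $(t)$. Write $H(\cdot)=H^1(B^\circ_{\overline F},\cdot)$. The sheaves below have geometric cohomology only in degree one, so there is an exact sequence
$$0\to H(\mathcal V(2))\to H(\mathcal V(1)\otimes\mathcal K)\to H(\mathcal V(1))\to0.$$
Its connecting map sends the invariant vector $\kappa$ to
$$\pm\,\kappa\cup(t)\in H^2(B^\circ_F,\mathcal V(2))=H^1(F,H(\mathcal V(2))).$$

By (2.1), the residue of $\kappa\cup(t)$ at $t=0$ is $\pm(\kappa_z+\delta^m\otimes(\epsilon))$, where $\epsilon$ is the value of $\tau/t$ there. Both $\tau$ and $t$ are local coordinates modulo $p$, so $\epsilon\in O^\times$ and $(\epsilon)$ is crystalline. It therefore suffices to prove that $H(\mathcal V\otimes\mathcal K)$ is crystalline.

Blow up $B\times\mathbf P^1_{X_1}$ along the sections $(t,X_1)=(0,0),(1,1),(\infty,\infty)$. This separates the divisors $X_1=0,1,\infty,t$. Take the product with $\mathbf P^1_{X_2}$, and blow up the loci $\{X_1=1,X_2=0\}$ and $\{X_1=t,X_2=\infty\}$. Call the result $\overline T$. Let $T$ be its restriction to $B^\circ$, with the strict transforms of $X_1=0,\infty$ and $X_2=0,\infty$ removed.

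A fibre $T_t$ is the union of $\mathbf G_m^2$ and two affine lines. Its Gysin sequence gives
$$0\to\mathbf Q_p(-1)\to H^2(T_t)\to\mathbf Q_p(-2)\to0.$$
The extension class is computed from the tame symbols of $\{X_1,X_2\}$ along the two lines, which are $1$ and $t^{\pm1}$. So the second cohomology sheaf of $T/B^\circ$ is isomorphic to $\mathcal K(-2)$.

Let $\mathcal E$ be the universal curve. By the Künneth formula and the Leray spectral sequence over the affine curve $B^\circ$, a Tate twist of $H(\mathcal V\otimes\mathcal K)$ is a subquotient of the cohomology of $\mathcal E^{2m}\times_{B^\circ}T$.

Finally, let $W\to B$ be the Kuga–Sato compactification of $\mathcal E^{2m}$. It is smooth and proper over $O$, with a relative normal crossings divisor over the cusps [FC90, VI.1.1]. The map $W\to B$ is smooth away from the cusps. The map $\overline T\to B$, with its horizontal boundary strata, is smooth away from $t=0,1,\infty$. These two sets of sections are disjoint. So $W\times_B\overline T$ is a smooth compactification with relative normal crossings boundary, and Faltings's theorem applies. ∎

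Propositions 3.1 and 3.2 together give the following.

**Corollary 3.3.** *The class $C_m$ lies in $K^\times\otimes\mathbf Q$, and it has valuation zero at both primes above $p$.*

### 3.3. An analogue of the Tate parameter

Let $R=\mathbf Z_p[[\tau]]$ be the ring of the formal neighbourhood of $z$ modulo $\mathfrak p$. Put $S=\operatorname{Spec}R[1/p]$ and $S^*=\operatorname{Spec}R[1/p\tau]$.

The elliptic curve over $R$ is ordinary, so $\mathcal V$ has a filtration $F^i\mathcal V$ on $S$. The étale quotient of its $p$-divisible group is determined by the special fibre. Hence the graded pieces are the characters $\psi^i$ of $G_{\mathbf Q_p}$, pulled back to $S$.

**Lemma 3.4.** *Let $\eta$ be an unramified twist of $\chi_p^a$, with $a\neq1$. Then restriction to $\tau=0$ is injective on $H^1(S,\eta)$.*

*Proof.* By inflation–restriction, the kernel injects into the $G_{\mathbf Q_p}$-invariants of $H^1(S_{\overline{\mathbf Q}_p},\mathbf Q_p(1))\otimes\eta(-1)$.

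Let $\mathcal U=\bigcup_L(1+\tau\mathcal O_L[[\tau]])$, the union over finite extensions $L/\mathbf Q_p$. Each ring $\mathcal O_L[[\tau]][1/p]$ is a principal ideal domain. Kummer theory gives
$$H^1(S_{\overline{\mathbf Q}_p},\mathbf Z_p(1))=\varprojlim\mathcal U/\mathcal U^{p^n}.$$
A compatible sequence $(f_n)$ converges coefficientwise to some $f\in1+\tau\mathcal O_{\mathbf C_p}[[\tau]]$, and $f_n/f$ is a $p^n$th power in this group. If $f=1$, then the $p^n$th root of $f_n$ with constant term $1$ is integral. It is also defined over the same field as $f_n$, so $f_n\in\mathcal U^{p^n}$.

Thus $(f_n)\mapsto\log f$ is an equivariant $\mathbf Z_p$-linear injection into $\mathbf C_p[[\tau]]$. By Tate's theorem [Ta67], $\mathbf C_p\otimes\eta(-1)$ has no invariants. ∎

**Proposition 3.5.** *On $S^*$, the class $\kappa$ comes from $H^1(S^*,(F^0\mathcal V)(1))$. Trivialize $F^0\mathcal V/F^1\mathcal V$ by $\delta^m$. Then the image of $\kappa$ in $H^1(S^*,\mathbf Q_p(1))$ has the form*
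$$q_m(\tau)=C_m\cdot\tau\cdot f_m(\tau)^{\nu_m},\qquad f_m\in1+\tau\mathbf Z_p[[\tau]],\quad\nu_m\in\mathbf Q.$$

*Proof.* Let $\kappa'$ be the image of $\kappa$ in $H^1(S^*,(\mathcal V/F^0\mathcal V)(1))$. Its residue at $\tau=0$ vanishes, because $\delta^m\in F^0\mathcal V_z$. So $\kappa'$ extends to $S$. Its value at $\tau=0$ is the image of $\kappa_z$, which is crystalline by proposition 3.2.

Complex multiplication splits the fibre at $\tau=0$ into the characters $\psi^{-i}(1)$ with $1\le i\le m$. Each is a non-trivial character, and is an unramified twist of $\chi_p^{1-i}$ with $1-i\le0$. So each has $H^1_f=0$, and $\kappa'$ vanishes at $\tau=0$.

Consider the property of a lisse sheaf on $S$ that restriction to $\tau=0$ is bijective on $H^0$ and injective on $H^1$. The characters $\psi^{-i}(1)$ have this property by lemma 3.4. It passes to extensions by the four lemma. Hence $\kappa'=0$, which is the first assertion.

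By Kummer theory, $H^1(S^*,\mathbf Z_p(1))$ is the $p$-adic completion of $\mathbf Q_p^\times\times\tau^{\mathbf Z}\times(1+\tau R)$. The last factor is already complete. Restrict to $\mathbf Q_p((\tau))$ and compare with (2.1). This shows that the components of $q_m$ in the first two factors are $C_m$ and $\tau$. ∎

### 3.4. The leading coefficients

We use the uniqueness of canonical liftings [Gr86] in the following form. Suppose that $\ell$ is odd, inert in $K$, and prime to $D$. If two zeros $u,u'$ have the same reduction and $\delta_u=\pm\delta_{u'}$ on the reduced curve, then $u=u'$.

We also recall that the supersingular curve in characteristic $3$ has endomorphism ring $\mathbf Z[\omega]\oplus\mathbf Z[\omega]i$. Here $\omega$ has order $3$, $i^2=-1$, and $i\omega=\omega^{-1}i$.

**Proposition 3.6.** *In case II,*
$$C_m=3^{-2P_m(1/7)-P_m(5/7)-3}\cdot5^{P_m(3/7)-1}.$$

*Proof.* First let $v\mid2$. Since $j_0$ is odd, the reduced curve is ordinary with automorphism group $\{\pm1\}$. At this point $\mathcal N$ is étale over the coarse model $\operatorname{Spec}O[h,h']/(hh'-4096)$; see [DR73]. One of $h,h'$ is a unit there and the other is not. So the point is smooth, and $\tau=h+h'+47$ is a coordinate. The sum (3.1) is empty.

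Now let $\ell$ be odd. The family $Y^2=X^3+sX^2+\frac14(s^2-1)X$ is an étale chart of $\mathcal Y$. On it,
$$h=64(s^2-1),\qquad\tau=\frac{64s^4-81s^2+81}{s^2-1}.$$
The zeros of $\tau$ are $(\pm15\pm3\sqrt{-7})/16$. Up to units away from $2$, the differences between one zero and the others are $3$, $3\sqrt{-7}$ and $15$. So (3.1) has three terms for $\ell=3$, one term for $\ell=5$ and for $\ell=7$, and none otherwise. In every term, $\operatorname{ord}_v(s(u)-s(z))=1$.

It remains to find the $c_u$. The endomorphisms $\theta=(1+\delta)/2$ and $\theta_u=(1+\delta_u)/2$ of the reduced curve both have the marked subgroup as kernel. Hence $\theta_u=\varepsilon\theta$ for an automorphism $\varepsilon$. Put $n=\deg(1-\varepsilon)$. Then
$$\deg\frac{\delta-\delta_u}2=2n,\qquad\deg\frac{\delta+\delta_u}2=7-2n,\qquad c_u=1-\frac{4n}7,$$
so $0\le n\le3$. If $n>0$, these two endomorphisms anticommute and generate the quaternion algebra $(-2n,\,2n-7)$. This algebra must ramify at $\ell$. So $n=1$ forces $\ell=5$, and $n=2$ or $3$ forces $\ell=3$.

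For $\ell=7$ we conclude that $n=0$. Then $c_u=1$, and the term vanishes.

For $\ell=5$, uniqueness of liftings excludes $n=0$. So $c_u=3/7$.

For $\ell=3$, uniqueness of liftings gives three distinct automorphisms $\varepsilon$ with $\operatorname{tr}(\varepsilon\theta)=1$. Each has order $4$ (if $n=2$) or order $3$ (if $n=3$). Since $\operatorname{tr}(\omega\theta)+\operatorname{tr}(\omega^2\theta)=-1$, at most one has order $3$. The elements of order $4$ are $\pm i,\pm\omega i,\pm\omega^2i$, and $i+\omega i+\omega^2i=0$. Three numbers $\pm1$ cannot sum to zero, so at most two have order $4$. The three values of $c_u$ are therefore $-1/7$, $-1/7$ and $-5/7$.

Since $P_m$ is odd, the formula follows from (3.1) and corollary 3.3. ∎

**Proposition 3.7.** *In each case, the elements $C_m$ for the allowed values of $m$ are pairwise distinct.*

*Proof.* In case II, the numbers $P_m(3/7)$ for $m=1,3,5,7,11$ have $7$-adic valuations $-1,-3,-4,-7,-10$. So the exponents of $5$ are distinct.

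In case I, we have $P_3(c)-P_1(c)=\frac52c(c^2-1)$. For odd $\ell$, formula (3.1) gives
$$\operatorname{ord}_v(C_3/C_1)=\frac52\sum_{u\ne z}c_u(c_u^2-1)\operatorname{ord}_v\bigl(s(u)-s(z)\bigr).\tag{3.2}$$
Here $O[[s]]$ is the universal deformation ring of the reduced curve, and $\tau=j-j_0$. So the zeros $u$ are the translates $gz$ of $z$ by automorphisms $g$ of that curve, taken modulo $\pm1$. We have $\delta_{gz}=\pm g\delta g^{-1}$, where the sign is that by which $g$ acts on $r$.

Suppose $D\ne-19$. Take $\ell=7$ if $D\in\{-11,-16\}$, and $\ell=5$ otherwise. Then $\ell$ is inert, is prime to $D$, and divides $j_0(j_0-1728)$. The sum has either one term, or two terms with $g=\omega^{\pm1}$ of order $3$ and the same value of $c_u$. Uniqueness of liftings gives $c_u\neq\pm1$. If $c_u$ were $0$, then $\delta$ and $\delta_u$ would generate the quaternion algebra $(D,D)$, which is split at $\ell$. This is impossible, so (3.2) is non-zero.

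Suppose $D=-19$, and take $\ell=3$. Write $(1+\delta)/2=a+a'i$ with $a,a'\in\mathbf Z[\omega]$. This element has trace $1$ and norm $5$, so $a$ has norm $1$ and $a'$ has norm $4$. Hence $\delta=\pm\sqrt{-3}+4i'$, where $i'$ is an automorphism of order $4$. Conjugating, we find that $\pm19c_u$ equals $5$ for the two elements of order $3$, equals $13$ for $i'$, and equals $11$ for the other two elements. The corresponding values of $|19^3c_u(c_u^2-1)|$ are $1680$, $2496$ and $2640$. Only $2496$ is prime to $5$.

The valuations in (3.2) are integers, because a twist of $A$ has good reduction at $3$. For the term $g=i'$, choose $s$ so that $i'$ acts by $s\mapsto-s$. Then $s^2$ divides $j-1728$. Since $\operatorname{ord}_3(j_0-1728)=6$, the valuation in this term is $1$, $2$ or $3$. So $19^3$ times the sum in (3.2) is an integer that is non-zero modulo $5$. ∎

## 4. Evaluating the $L$-invariants

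### 4.1. The formula

**Theorem A.** *Let $K$, $\tau$ and $m$ be as in case I or case II of §2.1, and let $p$ be an odd prime split in $K$. Let $E$ be an admissible curve, with $\tau(x)=p^k/b$. Then*
$$\mathcal L_m(E)=\frac{\log_pq_m(p^k/b)}{\operatorname{ord}_pq_m(p^k/b)}=\frac1k\Bigl(\log_pC_m-\log_pb+\nu_m\log_pf_m(p^k/b)\Bigr).$$
*Here $C_m\in K^\times\otimes\mathbf Q$, $\nu_m\in\mathbf Q$ and $f_m\in1+\tau\mathbf Z_p[[\tau]]$ do not depend on $E$. In particular,*
$$k\,\mathcal L_m(E)=\log_p(C_m/b)+O(p^k).\tag{4.1}$$
*In case II, $C_m$ is given by proposition 3.6.*

*Proof.* The point $x$ is congruent to $z$ or to $z'$ modulo $\mathfrak p$. Replacing $x$ by $wx$ changes neither $\tau(x)$ nor $V_m(E)$, so we may assume that it is congruent to $z$. Up to quadratic twist, $x$ is then the point $\tau=p^k/b$ of $S^*$.

By proposition 3.1(a), the class $\kappa(x)$ is locally trivial away from $p$. By proposition 3.5, it comes from $(F^0V_m(E))(1)$ at $p$, with image $q_m(p^k/b)$. This image has valuation $k$, by corollary 3.3. Lemma 1.1 gives the formula. ∎

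### 4.2. Non-vanishing, and comparison of the powers

**Theorem B.** *In each case of §2.1, and for each odd prime $p$ split in $K$, the following holds for all admissible $E$ outside finitely many $j$-invariants: the numbers $\mathcal L_m(E)$, for the allowed values of $m$, are non-zero and pairwise distinct. Consequently:*

*(a) Let $p$ be an odd prime that splits in some imaginary quadratic field of class number one. There are infinitely many non-CM elliptic curves over $\mathbf Q$, with distinct $j$-invariants and good ordinary reduction at $p$, whose symmetric square and symmetric sixth power have non-zero and distinct $L$-invariants.*

*(b) If $p$ splits in $\mathbf Q(\sqrt{-7})$, the same holds for the five powers $2,6,10,14,22$ simultaneously.*

*Proof.* Let $\xi$ be the coordinate $y$ or $h$, and put
$$t=\frac{\xi-\xi(z)}{\xi-\xi(z')}.$$
Near $z$ we have $\tau\in\gamma t(1+t\mathbf Z_p[[t]])$, where $\gamma\in K^\times$ is a unit at $\mathfrak p$.

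Let $x$ be the point attached to an admissible curve. As before, assume that $x\equiv z\pmod{\mathfrak p}$. The number $t(x)\in K^\times$ has norm $1$. Its valuation is $k$ at $\mathfrak p$, and hence $-k$ at $\bar{\mathfrak p}$.

For $v\nmid p$ we have $\operatorname{ord}_v\tau(x)\le0$. Since $\tau$ is a rational function of $t$ vanishing at $t=0$, this bounds $\operatorname{ord}_vt(x)$ from above. The bound is $0$ for almost all $v$. Applying it at $\bar v$ gives a lower bound. Hence
$$t(x)=\beta\,(\pi/\bar\pi)^k,$$
with $\beta$ in a fixed finite subset of $K^\times$ consisting of elements prime to $p$. In particular, only finitely many $j$-invariants occur for each $k$. It suffices to treat large $k$.

Since $\log_p\pi=-\log_p\bar\pi$, formula (4.1) becomes
$$k\,\mathcal L_m(E)=\log_p(\beta\gamma C_m)-2k\log_p\bar\pi+O(p^k).\tag{4.2}$$
Choose $n\ge1$ so that $a_1=(\beta\gamma C_m)^n$ and $a_2=\bar\pi^{-2n}$ are represented by elements of $K^\times$ congruent to $1$ modulo $\mathfrak p$. If $\mathcal L_m(E)=0$, then (4.2) gives
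$$\operatorname{ord}_{\mathfrak p}(a_1a_2^k-1)\ge k-O(1).$$
Since $a_2$ is not a root of unity, $a_1a_2^k=1$ for at most one $k$. For all other $k\geq2$, the theory of linear forms in $p$-adic logarithms [Yu89] gives $\operatorname{ord}_{\mathfrak p}(a_1a_2^k-1)=O(\log k)$. So $\mathcal L_m(E)\neq0$ for large $k$.

For allowed values $m\neq m'$, formula (4.1) gives
$$k\bigl(\mathcal L_m(E)-\mathcal L_{m'}(E)\bigr)=\log_p(C_m/C_{m'})+O(p^k).$$
By corollary 3.3 and proposition 3.7, $C_m/C_{m'}$ is a non-trivial element of $K^\times\otimes\mathbf Q$ with valuation zero at $\mathfrak p$. Its logarithm is therefore non-zero. So the right side is non-zero for large $k$.

Statements (a) and (b) now follow from lemma 2.2, since the table in §2.1 contains an order in each of the nine fields. ∎

**Corollary 4.1.** *Let $p\ge5$ split in an imaginary quadratic field of class number one. For infinitely many non-CM elliptic curves $E/\mathbf Q$, with distinct $j$-invariants and good ordinary reduction at $p$, the trivial zero of the $p$-adic $L$-function of $\operatorname{Sym}^2E$ is simple, as Coates and Schmidt [CS87] predicted.*

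*Proof.* Dasgupta [Da16] proved Greenberg's derivative formula for the symmetric square. It expresses the derivative at the trivial zero as $\mathcal L_1(E)$ times a non-zero Euler factor and the algebraic part of a non-zero complex $L$-value. Apply theorem B. ∎

**Remark 4.2.** As $k\to\infty$, the $j$-invariants of admissible curves converge $p$-adically to $j_0$. The $L$-invariant of $A$ is $-2\log_p\bar\pi$. By (4.2), $\mathcal L_m(E)$ differs from it by approximately $\log_p(\beta\gamma C_m)/k$. For fixed $\beta$, this numerator vanishes for at most one $m$. For the other $m$, the $L$-invariants of the curves of lemma 2.2 are unbounded as $k$ becomes divisible by high powers of $p$.

**Remark 4.3.** The restriction on $m$ enters through proposition 2.3. For other $m$, the obstruction to constructing $\kappa$ is the Abel–Jacobi class of a Heegner cycle of weight $2m+2$, which one does not expect to vanish. The restriction on $p$ enters through lemma 2.2. Larger class numbers would require removing more than two points from the projective line, and Siegel's theorem would then leave only finitely many admissible $j$-invariants.
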